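\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{variant}[thm]{Variant}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{thm}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\M}{{\mathbb M}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\begin{document}
\title[Purity over rational singularities]{Purity for families of curves
over rational surface singularities}
\author{Claude}
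\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\to T$ be a morphism of normal complex varieties with
$\dim(X)=\dim(T)+1$, and write $\Sigma(f)$ for the closed set of points
where $f$ is not smooth. The purity problem asks whether a degeneration
of the fibres can be confined to a subset of $T$ of codimension at least
two.

The classical results concern a non-singular base. Dolgachev \cite{Dol}
and Ramanujam \cite{Ram} proved purity for flat families of curves with
$X$ and $T$ both non-singular. Moret-Bailly \cite{MB} showed that over a
regular base a smooth family of projective curves of positive genus
extends across subsets of codimension two. De Jong and Oort \cite{J-O}
generalized this to stable curves.

These theorems leave open what happens at the singular points of $T$.
The analogy with finite morphisms suggests that purity should fail
there, since the purity of the branch locus already fails over an
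ordinary double point. We will show that in relative dimension one it
holds over every rational surface singularity. The morphism $f$ is not
assumed to be flat, and nothing but normality is required of $X$.

\begin{theorem}[see \ref{local}]\label{A}
Let $f:X\to T$ be a morphism from a normal threefold to a surface with
rational singularities. Then $\Sigma(f)$ has no isolated point.
\end{theorem}

For projective morphisms the special fibre may even have non-reduced
components. One smooth point is enough.

\begin{theorem}[see \ref{main} and \ref{links}]\label{B}
Let $T$ be a surface with rational singularities, or a variety of any
dimension with klt singularities. Let $X$ be normal and let $f:X\to T$
be a projective morphism whose fibres are connected curves. Assume that
$f$ is smooth over the complement of a closed subset of codimension at
least two. If $f$ is smooth at one point of a fibre, then it is smooth
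at all points of this fibre.
\end{theorem}

Over a base of higher dimension the local statement takes the following
form.

\begin{theorem}[see section \ref{disc}]\label{C}
Let $f:X\to T$ be a morphism of normal varieties with
$\dim(X)=\dim(T)+1$, such that $\Sigma(f)\to T$ has finite fibres. Let
$Z$ be an irreducible component of $\Sigma(f)$.
\begin{enumerate}
\item[a)] If $T$ has rational singularities, then $\dim(Z)\neq\dim(T)-2$.
\item[b)] If $T$ has klt singularities, then $\dim(Z)=\dim(T)-1$.
\end{enumerate}
\end{theorem}

For $\dim(T)\geq 3$ part a) falls short of full purity. We do not know
whether components of smaller dimension can occur over rational
singularities which are not klt (see \ref{prob}).

The criteria for simultaneous normalization due to Teissier and Raynaud
\cite{Tei}, Chiang-Hsieh and Lipman \cite{C-L}, and Koll\'ar \cite{Kol}
require a numerical invariant to take the same value on all fibres. Over
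the bases considered here the fibres in codimension two can be ignored.

\begin{corollary}[see section \ref{disc}]\label{D}
Let $T$ be as in \ref{B}. Let $f:X\to T$ be flat and of finite type,
with generically reduced fibres of pure dimension one, and let $X^\nu$
be the normalization of $X_{\rm red}$. If $X^\nu\to T$ is smooth over
the complement of a closed subset of codimension at least two, then it
is smooth, and its fibres are the normalizations of the reduced fibres
of $f$.
\end{corollary}

The theorem of Moret-Bailly does not carry over to singular bases as it
stands. It does so for curves with a marked tangent vector.

\begin{variant}[see \ref{extend}]\label{E}
Let $(T,t)$ be a rational surface singularity, and let
$V\to T\setminus\{t\}$ be a smooth family of compact connected curves of
genus $g\geq 1$, with a section whose normal bundle is trivial. Then the
family, together with the section, extends to a smooth family over $T$.
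\end{variant}

The proofs rest on one observation. A smooth point of the special fibre
provides a disc in the nearby fibres which is fixed by the monodromy.
The mapping class group of a surface with boundary is left-orderable,
whereas N\'emethi \cite{Nem} has shown that the fundamental group of the
link of a rational surface singularity is not. This forces the monodromy
to be trivial, although the fundamental group of the link is in general
infinite. The klt case is easier, since there the fundamental group is
finite.

In section \ref{ex} we explain why the hypotheses are needed. In
particular, \ref{A} becomes false if $T$ is only assumed to be normal.

\section{Orderable groups and links of singularities}\label{order}

We work with complex analytic spaces, and $\Delta$ denotes the open unit
disc. A morphism $f:X\to T$ of relative dimension one is smooth at $x$
if, near $x$, it is isomorphic to the projection $\Delta\times T\to T$.
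For algebraic morphisms this agrees with the usual notion.

A germ $(T,t)$ will always be represented by its intersection with a
sufficiently small open ball, for some embedding in $\C^N$. This
representative is Stein and contractible. If $T$ is normal, its
non-singular locus $T_{\rm reg}$ is connected, and $\pi_1(T_{\rm reg})$
does not depend on the radius of the ball.

\begin{definition}\label{O}
A group is left-orderable if it has a total order which is invariant
under left multiplication. A normal germ $(T,t)$ has property (O) if
every homomorphism from $\pi_1(T_{\rm reg})$ to a left-orderable group
is trivial.
\end{definition}

Let $\Gamma_g^1$ be the mapping class group of a compact oriented
surface of genus $g$ with one boundary circle, where diffeomorphisms and
isotopies fix the boundary pointwise. We will use the following known
results.

\begin{theorem}\label{known}\
\begin{enumerate}
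\item[i)] {\rm (Rourke and Wiest \cite{R-W})} The group $\Gamma_g^1$ is
left-orderable.
\item[ii)] {\rm (Boyer, Rolfsen and Wiest \cite{BRW}, Theorem 1.1)} Let
$M$ be a closed, connected, orientable and irreducible $3$-manifold. If
$\pi_1(M)$ has a non-trivial homomorphism to a left-orderable group,
then $\pi_1(M)$ is left-orderable.
\item[iii)] {\rm (Neumann \cite{Neu})} The link of a normal surface
singularity is an irreducible $3$-manifold.
\item[iv)] {\rm (N\'emethi \cite{Nem})} If the fundamental group of the
link of a rational surface singularity is non-trivial, then it is not
left-orderable.
\item[v)] {\rm (Braun \cite{Bra})} If $(T,t)$ is a klt singularity, then
$\pi_1(T_{\rm reg})$ is finite.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{links}
The following germs have property {\rm (O)}.
\begin{enumerate}
\item[a)] Rational surface singularities.
\item[b)] The germ $(T,t)$, where $T$ is a variety with rational
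singularities and $t$ is a general point of a subvariety $W$ of
codimension two.
\item[c)] Klt singularities.
\end{enumerate}
\end{lemma}
\begin{proof}
In a) the manifold $T_{\rm reg}$ is either a ball or homotopy equivalent
to the link $M$. By \ref{known}, ii) and iii), a non-trivial
homomorphism from $\pi_1(M)$ to a left-orderable group would make
$\pi_1(M)$ non-trivial and left-orderable. This contradicts
\ref{known}, iv).

For b) we may assume that $T$ is a closed subvariety of $\C^N$. Choose a
Whitney stratification for which $W$ and ${\rm Sing}(T)$ are unions of
strata, and let $W_0$ be the dense stratum of $W$. A general affine
subspace $L$ of codimension $\dim(T)-2$ meets $W_0$ transversally in a
non-empty set. Since general hyperplane sections of a variety with
rational singularities again have rational singularities, so does the
surface $T\cap L$. By Thom's isotopy lemma the pair $(T,{\rm Sing}(T))$
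is, near each point of $W_0$, homeomorphic to the product of a ball with
the transversal slice. So b) follows from a).

Part c) follows from \ref{known}, v), since left-orderable groups are
torsion free.
\end{proof}

The main result is the following theorem. Together with \ref{links} it
implies \ref{B}.

\begin{theorem}\label{main}
Let $(T,t)$ be a normal germ with property {\rm (O)}. Let $X$ be normal
and of pure dimension $\dim(T)+1$, and let $f:X\to T$ be a projective
morphism. Assume that
\begin{enumerate}
\item[i)] the fibre $X_t$ is connected and one-dimensional,
\item[ii)] $f$ is smooth over $T\setminus S$, for an analytic subset $S$
of codimension at least two,
\item[iii)] $f$ is smooth at one point of $X_t$.
\end{enumerate}
Then $f$ is smooth in a neighborhood of $X_t$.
\end{theorem}

\begin{problem}\label{prob}
Does the conclusion of \ref{main} hold for all rational singularities
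$(T,t)$ of dimension at least three?
\end{problem}

The proof of \ref{known}, iv), uses the structure of graph manifolds,
and we know of no substitute in higher dimension.\\

\noindent{\bf Outline of the proof of \ref{main}.}
Conditions iii) and (O) imply that the smooth part of $f$ has trivial
monodromy. It therefore defines a holomorphic map to a Teichm\"uller
space, and this map extends to $T$. One obtains a smooth family
$X'\to T$ which agrees with $X$ in codimension one. Using iii) a second
time we construct a morphism $X\to X'$, and we show that it contracts no
curve. In section \ref{disc} the local statements are reduced to
\ref{main} by adding discs to the fibres.

\section{Monodromy and the proof of \ref{main}}\label{mono}

For $2g-2+n>0$ let $\sT_{g,n}$ be the Teichm\"uller space of $n$-pointed
curves of genus $g$. It is a Stein manifold \cite{B-E}, and it carries a
universal family (see \cite{ACG}, Chapter XV). Hence a smooth family of
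$n$-pointed curves over a connected complex manifold, whose monodromy in
the pointed mapping class group $\Gamma_{g,n}$ is trivial, is the
pullback of the universal family under a holomorphic map to $\sT_{g,n}$.

\begin{proposition}\label{extend}
Let $(T,t)$ be a normal germ with property {\rm (O)}. Let $S\subset T$
be an analytic subset of codimension at least two, containing
${\rm Sing}(T)$, and write $U=T\setminus S$. Let $V\to U$ be a smooth
proper family of connected curves of genus $g$. Assume that there are an
open $C^\infty$-embedding
$$
\iota:\Delta\times U\longrightarrow V
$$
over $U$, and distinct points $z_1,\ldots,z_n\in\Delta$ with
$2g-2+n>0$, such that the sections $s_i=\iota(z_i,\cdot)$ are
holomorphic. Then $(V,s_1,\ldots,s_n)$ extends to a smooth family of
$n$-pointed curves over $T$.
\end{proposition}
\begin{proof}
Removing an analytic subset of codimension at least two from a manifold
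does not change the fundamental group. So $\pi_1(U)=\pi_1(T_{\rm reg})$.

Let $K\subset\Delta$ be a closed disc containing the $z_i$ in its
interior. By a partition of unity one finds an Ehresmann connection on
$V\to U$ which is the product connection on a neighborhood of
$\iota(K\times U)$. Parallel transport along a loop based at $u$ is a
diffeomorphism of $V_u$ fixing $\iota(K\times\{u\})$ pointwise, and a
homotopy of loops gives an isotopy through such diffeomorphisms. Hence
the monodromy of the pointed family factors as
$$
\pi_1(U)\longrightarrow\Gamma_g^1\longrightarrow\Gamma_{g,n},
$$
where the second map extends a diffeomorphism by the identity on $K$.
By \ref{known}, i), and by (O), the first map is trivial.

So the family is induced by a holomorphic map $\tau:U\to\sT_{g,n}$.
Embed $\sT_{g,n}$ as a closed submanifold of some $\C^N$. Since $T$ is
normal, the coordinates of $\tau$ extend holomorphically to $T$. By
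continuity the extension takes its values in $\sT_{g,n}$, and the
pullback of the universal family is the required extension.
\end{proof}

\noindent{\it Proof of \ref{E}.}
A trivialization of the normal bundle and the fibrewise exponential map
of a Riemannian metric give an embedding $\iota$ for which
$\iota(0,\cdot)$ is the given section. One applies \ref{links}, a), and
\ref{extend} with $n=1$. \qed\\

\noindent{\it Proof of \ref{main}.}
Shrinking $T$, we may assume that all fibres of $f$ are one-dimensional
and, by iii), that there is a holomorphic open embedding
$\iota:\Delta\times T\to X$ over $T$. We enlarge $S$ so that it contains
${\rm Sing}(T)$, and we write $U=T\setminus S$ and $V=f^{-1}(U)$.

For reasons of dimension each connected component of $X$ maps onto $T$.
By i) the space $X$ is therefore connected, and since it is normal, $V$
is connected as well. As $V\to U$ is smooth and proper and has a
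section, its fibres are connected. Let $g$ be their genus.

Applying \ref{extend} to three points of $\Delta$ we obtain a smooth
family $f':X'\to T$, and an isomorphism between $V$ and ${f'}^{-1}(U)$
respecting the sections. Let $D\subset X$ and $D'\subset X'$ be the
images of the first section. Both are Cartier divisors isomorphic to
$T$. Moreover
\begin{equation}\label{codim}
X \mbox{ and } X' \mbox{ are normal, and } X\setminus V \mbox{ and }
X'\setminus V \mbox{ have codimension}\geq 2.
\end{equation}

\begin{claim}\label{morph}
After shrinking $T$, the identity of $V$ extends to a $T$-morphism
$\pi:X\to X'$.
\end{claim}
\begin{proof}
Fix $k\geq 2g+1$. Shrinking $T$ we find meromorphic functions
$$
h_0=1,\ h_1,\ldots,h_r\in H^0(X',\sO_{X'}(kD'))
$$
which generate $\sO_{X'}(kD')$ and define a closed embedding
$X'\to\P^r\times T$. We can choose them such that the section $h_r$ has
no zero on $D'$. By (\ref{codim}) the $h_i$ are also sections of
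$\sO_X(kD)$.

The section $h_0$ generates $\sO_X(kD)$ outside of $D$. The restriction
of $h_r$ to $D\simeq T$ is a section of an invertible sheaf without
zeros on $U$. A non-empty zero set would have codimension one, so it has
no zeros at all. Hence the $h_i$ define a morphism $X\to\P^r\times T$.
It maps the dense subset $V$ to $X'$, and so it factors through $X'$.
\end{proof}

Shrinking $T$ again, choose an effective $f$-ample Cartier divisor $A$
on $X$ which meets $X_t$ in a finite set, and which is therefore finite
over $T$. Let $A'$ be the Weil divisor on $X'$ extending $A|_V$. Its
support lies in $\pi(A)$, so it is finite over $T$ as well. The next
claim is a special case of the theorem of Ramanujam and Samuel.

\begin{claim}\label{cartier}
$A'$ is a Cartier divisor in a neighborhood of $X'_t$.
\end{claim}
\begin{proof}
Near a point of $A'\cap X'_t$ write $X'=\Delta\times T$, with $\Delta$
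and $T$ chosen such that $A'\cap(\Delta\times T)$ is finite over $T$.
Over the connected manifold $U$ this divisor is defined by a monic
polynomial
$$
z^m+c_1z^{m-1}+\cdots+c_m \mbox{ \ \ with \ \ } c_i\in H^0(U,\sO_U).
$$
The $c_i$ extend to $T$. The divisor of the extended polynomial agrees
with $A'$ outside of a subset of codimension two, hence everywhere.
\end{proof}

The Cartier divisors $\pi^*A'$ and $A$ agree on $V$, so by (\ref{codim})
they are equal. A curve $E\subset X_t$ contracted by $\pi$ would satisfy
$A\cdot E=0$, contradicting the ampleness of $A$. Hence $\pi$ is finite
over a neighborhood of $t$. Since it is bimeromorphic and $X'$ is
normal, it is an isomorphism there. \qed

\section{The non-smooth locus of a family of curves}\label{disc}

We now drop the projectivity of $f$.

\begin{lemma}\label{cap}
Let $f:(X,x)\to(T,t)$ be a morphism of normal germs with
$\dim(X)=\dim(T)+1$, which is smooth at all points of
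$f^{-1}(t)\setminus\{x\}$. Then a suitable representative of $X$ is an
open subspace of a normal space $\bar{X}$ of the same pure dimension,
and $f$ extends to a projective morphism $\bar{f}:\bar{X}\to T$, such
that $\bar{X}_t$ is a connected curve and $\Sigma(\bar{f})=\Sigma(f)$.
\end{lemma}
\begin{proof}
The fibre $C=f^{-1}(t)$ is a curve. Choose a holomorphic function $h$
with $h(x)=0$, non-constant on each branch of $C$. For suitable
representatives the map
$$
\rho=(h,f):X\longrightarrow\{|z|<2\epsilon\}\times T
$$
is finite, and $\rho^{-1}(0,t)=\{x\}$. For small $\epsilon$ the
restriction of $h$ to $C\setminus\{x\}$ is unramified. As $f$ is smooth
along $C\setminus\{x\}$, the map $\rho$ is a local isomorphism at those
points. Shrinking $T$ we may thus assume that $\rho$ is \'etale over
$\{\epsilon/2\leq|z|\leq\epsilon\}\times T$. We replace $X$ by its open
subset $\{|h|<\epsilon\}$.

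Since $T$ is contractible, the restriction of $\rho$ to the preimage of
$\{\epsilon/2<|z|<\epsilon\}\times T$ is a disjoint union of coverings
of the form $(w,u)\mapsto(w^m,u)$. Each of them extends, by the same
formula, to a finite covering of $\{\epsilon/2<|z|\leq\infty\}\times T$
by the product of a disc with $T$. Gluing these products to $X$ one
obtains a normal space $\bar{X}$, finite over $\P^1\times T$, hence
projective over $T$. The part which was added is smooth over $T$. Each
component of $\bar{X}_t$ maps onto $\P^1$, so it contains $x$.
\end{proof}

\begin{theorem}\label{local}
In the situation of \ref{cap} assume that $(T,t)$ has property
{\rm (O)} and that $x\in\Sigma(f)$. Then
$\dim_x(\Sigma(f))\geq\dim(T)-1$.
\end{theorem}
\begin{proof}
Otherwise we can choose the representatives in \ref{cap} such that
$\dim(\Sigma(\bar{f}))\leq\dim(T)-2$. Since $\bar{f}$ is proper,
$S=\bar{f}(\Sigma(\bar{f}))$ is an analytic subset of codimension at
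least two. By \ref{main} the morphism $\bar{f}$ is smooth at $x$, a
contradiction.
\end{proof}

Theorem \ref{A} follows from \ref{local} and \ref{links}, a).\\

\noindent{\it Proof of \ref{C}.}
The generic fibre of $f$ is a normal curve over a field of
characteristic zero, hence smooth. So $Z$ does not dominate $T$, and
since $Z\to T$ has finite fibres, $\dim(Z)\leq\dim(T)-1$.

Let $x$ be a general point of $Z$. Then $\dim_x(\Sigma(f))=\dim(Z)$, and
$x$ is isolated in $\Sigma(f)\cap f^{-1}(f(x))$. Part b) follows from
\ref{local} and \ref{links}, c). If in a) one had $\dim(Z)=\dim(T)-2$,
then $f(x)$ would be a general point of a subvariety of codimension two.
By \ref{links}, b), this contradicts \ref{local}. \qed\\

\noindent{\it Proof of \ref{D}.}
Since $f$ is flat with generically reduced fibres, $\Sigma(f)$ meets
each fibre in a finite set. Outside of $\Sigma(f)$ the scheme $X$ is
normal, and $X^\nu\to X$ is an isomorphism. So the non-smooth locus of
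$X^\nu\to T$ has finite fibres over $T$, and by assumption its dimension
is at most $\dim(T)-2$. By flatness all components of $X^\nu$ have
dimension $\dim(T)+1$. Applying \ref{A} or \ref{C}, b), to each of them,
one finds that $X^\nu\to T$ is smooth. Each fibre $(X^\nu)_t$ is a
non-singular curve, finite over $X_t$ and isomorphic to $X_t$ outside of
a finite set. Hence it is the normalization of $(X_t)_{\rm red}$. \qed

\section{Limits of purity}\label{ex}

Most of the hypotheses are explained by well-known examples.

\begin{example}\label{easy}\
\begin{enumerate}
\item[a)] Condition iii) in \ref{main} is needed. Let $\Z/2$ act on an
elliptic curve $E$ by a non-trivial translation and on $\C^2$ by $-1$.
Then $(E\times\C^2)/(\Z/2)\to\C^2/(\Z/2)$ is smooth outside of the
central fibre, and at no point of this fibre.
\item[b)] Theorem \ref{A} has no analogue in relative dimension two,
even for $T=\C^2$. Let $X$ be the normal variety of $2\times3$ matrices
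$(x_{ij})$ of rank at most one, and let
$f=(x_{12}-x_{21},\,x_{13}-x_{22})$. The only non-smooth point of $f$ is
the origin.
\item[c)] Variant \ref{E} fails without rationality. Let $C$ be a curve
of genus at least two, and let $T$ be obtained by contracting the zero
section of its tangent bundle. The projection $T\setminus\{t\}\to C$ is
a section of the constant family with fibre $C$. Its normal bundle is
trivial, but the induced map to the moduli space of pointed curves does
not extend to $t$.
\end{enumerate}
\end{example}

It takes more work to see that the rationality of $T$ cannot be dropped
in \ref{A}. We start with a cone construction.

\begin{lemma}\label{cone}
Let $h:Y\to B$ be a smooth projective family of connected curves of
genus $g\geq1$ over a non-singular projective curve. Let $Z\subset Y$ be
a section whose conormal sheaf $\psi$ is ample, and write
$\sH=\sO_Y(Z)\otimes h^*\psi$. Assume that $\sH|_{kZ}$ is trivial for
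all $k\geq1$. Then
$$
X={\rm Spec}\bigoplus_{k\geq0}H^0(Y,\sH^k)\longrightarrow
T={\rm Spec}\bigoplus_{k\geq0}H^0(B,\psi^k)
$$
is a morphism from a normal threefold to a normal surface, and its only
non-smooth point is the vertex of $X$.
\end{lemma}
\begin{proof}
For $e=2g-1$ one has $R^1h_*\sO_Y(eZ)=0$. Hence for $d\gg0$
$$
H^1(Y,\sO_Y(eZ)\otimes h^*\psi^d)=H^1(B,h_*\sO_Y(eZ)\otimes\psi^d)=0.
$$
So a trivialization of $\sH^d|_{(d-e)Z}$ lifts to a section
$\phi\in H^0(Y,\sH^d)$, which has no zero on $Z$. For large $d$ the
sections coming from $\psi^d$ generate $\sH^d$ outside of $Z$. Thus
$\sH$ is semi-ample. Moreover $\sH\cdot\sH=\deg(\psi)>0$, and $Z$ is the
only curve on which $\sH$ has degree zero. In particular $X$ is a normal
affine threefold.

Let $\LL$ and $\M$ be the total spaces of $\sH^{-1}$ and $\psi^{-1}$.
The morphism $\M\to T$ contracts the zero section to the vertex $t$. The
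morphism $\LL\to X$ is proper and birational, with connected fibres. Its
fibres of positive dimension are the zero section, which maps to the
vertex $x$, and the curves $Z\times\{\lambda\}$ for $\lambda\neq0$ in
$\LL|_Z\simeq Z\times\C$. The morphism $f:X\to T$ is induced by the
inclusion $\sH^{-1}\subset h^*\psi^{-1}$. Over $T\setminus\{t\}$ it is
the pullback of $Y\setminus Z\to B$, hence smooth.

On a tubular neighborhood $N$ of $Z$ write $\phi=\sigma^d$, for a
nowhere vanishing section $\sigma$ of $\sH$. Let $s_Z$ be the canonical
section of $\sO_Y(Z)$. For small $N$ the map $z=s_Z/\sigma:N\to\M$
identifies $N$ with a neighborhood of the zero section. In the
trivialization $\LL|_N=N\times\C$ given by $\sigma$, the map $\LL\to\M$
is $(z,\lambda)\mapsto\lambda z$. Therefore
$(z,\lambda)\mapsto(\lambda z,\lambda)$ identifies, for
$\lambda_0\neq0$, a neighborhood of $Z\times\{\lambda_0\}$ in $\LL$ with
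a neighborhood of $B\times\{\lambda_0\}$ in $\M\times\C^*$. Contracting
the compact curves on both sides, one finds that $X$ is locally
isomorphic over $T$ to $T\times\C^*$ along $f^{-1}(t)\setminus\{x\}$.

Finally assume that $f$ is smooth at $x$, so that $x$ has a neighborhood
in which all fibres are discs. The $\C^*$-action moves any compact
subset of a fibre into this neighborhood. This is impossible, since the
fibres over $T\setminus\{t\}$ contain compact subsurfaces of genus
$g\geq1$.
\end{proof}

The diagonal in $C\times C$ does not satisfy the assumption of
\ref{cone}. In this case $\sH$ is Keel's example \cite{Kee} of a nef and
big sheaf which is not semi-ample. We will use instead the branched
coverings of Kodaira \cite{Kod} and Atiyah \cite{Ati}, together with a
section tangent to the branch curve. The tangency makes the conormal
sheaf so positive that all obstruction groups vanish.

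\begin{lemma}\label{tangent}
There are non-singular projective curves $B_0$ and $C$, with $g(C)=3$,
and morphisms $a,b:B_0\to C$, such that
\begin{enumerate}
\item[i)] the graph of $b$ cuts out a divisor $2D$ on the graph of $a$,
with $D$ reduced,
\item[ii)] the sheaf $\psi_0=a^*\omega_C\otimes\sO_{B_0}(D)$ is ample,
and $H^1(B_0,\psi_0^j)=0$ for all $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P(x)=x^2(x^2-1)(x^2-4)$, and let $C$ be the non-singular model of
$y^3=P(x)$. It is totally ramified over five points of $\P^1$ and
unramified elsewhere, so $g(C)=3$. The orders of vanishing modulo $3$ of
the relevant functions are
$$
\begin{array}{l|cccccc}
x & -3&-2&-1&0&1&2\\ \hline
P(x) & 0&1&1&2&1&1\\
P(x+1) & 1&1&2&1&1&0\\
P(x+1)\cdot P(x) & 1&2&0&0&2&1\\
P(x+1)/P(x) & 1&0&1&2&0&2
\end{array}
$$
In particular the equations $y^3=P(x)$ and ${y'}^3=P(x+1)$ define a
connected Galois covering $B_0\to\P^1$ with group $(\Z/3)^2$. We put
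$$
a=(x,y)\mbox{ \ \ and \ \ }b=(x+1,y').
$$
The two maps agree exactly at the three points with $x=\infty$ and
$y'/y=1$. At these points $1/x$ is a local parameter on $B_0$ and on
$C$, and $1/x-1/(x+1)$ has a zero of order two. This proves i), with
$\deg(D)=3$.

The cubic covering $a$ is ramified only along the reduced fibre $F$ over
$x=-3$, which consists of three points. Hence
$\omega_{B_0}=a^*\omega_C\otimes\sO_{B_0}(2F)$ has degree $18$, whereas
$\deg(\psi_0)=15$. This gives ii) for $j\geq2$. For $j=1$ we have to
show that $H^0(B_0,\sO_{B_0}(2F-D))=0$. Since $D$ and $F$ are disjoint,
it is enough to see that all sections of $\sO_{B_0}(2F)$ are constant.

Let $u\neq0$ be such a section, which we may take to be an eigenvector
for the Galois group. Then $u^3$ is a rational function of $x$, with a
pole of order at most two at $-3$ and with no other pole. If the
character of $u$ is non-trivial, the orders of $u^3$ modulo $3$ are, up
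to a common sign, given by a row of the table. Each row has at least
four non-zero entries, so $u^3$ has at least three zeros, a
contradiction. If the character is trivial, $u$ is itself a rational
function of $x$. The order of the pole of $u^3$ is then divisible by
three, and $u$ is constant.
\end{proof}

\begin{example}\label{counter}
There is a morphism from a normal threefold to a normal surface with
exactly one non-smooth point.
\end{example}
\begin{proof}
Let $G$ and $\Lambda$ be the graphs in $B_0\times C$ of the morphisms
$a$ and $b$ from \ref{tangent}. We first construct a local model. A
tubular neighborhood $N$ of $G$ retracts to $G$. So the square root
$\sO_G(D)$ of $\sO_N(\Lambda)|_G$ extends to a square root $\sM$ of
$\sO_N(\Lambda)$, in such a way that the canonical sections satisfy
$s_\Lambda|_G=s_D^2$. Let $Y_0\to N$ be the double covering
$w^2=s_\Lambda$. Since $\Lambda$ is a section, $h_0:Y_0\to B_0$ is
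smooth. The equation $w=s_D$ defines a section $Z_0$ lying over $G$, and
its conormal sheaf is
$$
\omega_{Y_0/B_0}|_{Z_0}=a^*\omega_C\otimes\sM|_G=\psi_0.
$$
The sheaf $\sH_0=\sO_{Y_0}(Z_0)\otimes h_0^*\psi_0$ is trivial on $Z_0$.
By \ref{tangent}, ii), and by the exact sequences
$$
0\longrightarrow\psi_0^j\longrightarrow\sH_0|_{(j+1)Z_0}
\longrightarrow\sH_0|_{jZ_0}\longrightarrow0
$$
it is trivial on $kZ_0$ for all $k$.

Next choose a connected \'etale double covering $C'\to C$. The preimage
$\Lambda'$ of $\Lambda$ in $B_0\times C'$ is \'etale of degree two over
$B_0$. Let $B\to B_0$ be the \'etale covering with group
$H_1(B_0,\Z/2)$. It kills $H^1(B_0,\Z/2)$ and $H^2(B_0,\Z/2)$. By the
K\"unneth formula the pullback of $\Lambda'$ has an even first Chern
class, so it is divisible by two in ${\rm Pic}(B\times C')$. Let
$Y\to B\times C'$ be a double covering branched along this divisor. Then
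$h:Y\to B$ is a smooth family of connected curves of genus $10$.

The finite morphism $Y\to B\times C$ is \'etale outside of the pullback
of $\Lambda$, and above this curve it is locally given by
$w^2=s_\Lambda$. By \ref{tangent}, i), all local branches of the
preimage of $G$ in $Y$ are \'etale over $B$. After a further \'etale
base change we obtain a section $Z\subset Y$ lying over $G$.

At each point of $B$ compare the germ of $Y$ at the point of $Z$ with
the germ of $Y_0\times_{B_0}B$ at the point of $Z_0\times_{B_0}B$. There
is exactly one isomorphism between them which commutes with the maps to
$B\times C$ and respects the sections. Away from $D$ this holds since
both germs map isomorphically to $B\times C$. Over $D$ there are two
isomorphisms of the double coverings, and they differ by the involution
which exchanges the two liftings $w=\pm s_D$ of $G$. By uniqueness the
local isomorphisms glue along $Z$.

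Hence the conormal sheaf of $Z$ is the pullback of $\psi_0$, and
$\sH|_{kZ}$ is the pullback of $\sH_0|_{kZ_0}$. The first is ample and
the second is trivial, so \ref{cone} applies.
\end{proof}

\end{document}
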